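\documentclass[amsmath,amssymb,12pt,aps]{revtex4-2}
\usepackage{amsfonts}
\newcommand{\W}{\mathbf{W}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\vec{\sigma}}
\begin{document}

\title{Exact stationary states of multidimensional Kuramoto models with higher order interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $D$-dimensional Kuramoto model, three body interactions couple the order parameter to the second moment of the oscillators, which has so far been treated by approximate closures. Here we compute both moments exactly, for infinitely many oscillators with Gaussian natural frequencies. The result is an explicit equation for the whole synchronized branch, for all two, three and four body couplings. It holds for odd $D$, for $D=2$, and for even $D\geq4$ whenever the distribution of drifting oscillators over their invariant tori depends only on their frequencies. It gives the end point of the branch, the threshold for subcritical transitions and the saddle-node line. We also prove bi-stability for strong higher order couplings, in a region that extends asymptotically to that line.
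\end{abstract}

\maketitle

\section{Introduction}

Interactions among three or more units can change the collective behavior of a system qualitatively \cite{battiston}. For Kuramoto oscillators on the circle with Lorentzian frequencies, the Ott-Antonsen ansatz \cite{ott} describes these changes exactly, including abrupt transitions and hysteresis \cite{skardal}.

Much less is known for oscillators on spheres. With pair interactions the transition is discontinuous in odd dimensions and continuous in even ones \cite{chandra}. The order parameter has been expressed through self-consistency integrals over the frequency matrices, which are then evaluated numerically \cite{chandra,dai,barioni}. Fariello and de Aguiar \cite{fariello} added three and four body terms, of strengths $k_2$ and $k_3$, to the pair coupling $k_1$. From mean-field estimates and simulations they concluded that the critical coupling moves by $k_2(D-2)/D$, and that synchronized states with order parameter $r$ behave approximately as if $k_1$ were replaced by $k_1+(k_2+k_3)r^2$. The obstacle to an exact treatment is that the three body term contains the second moment of the oscillators. Later work on identical oscillators in $D=3$ replaced this moment by an interpolation \cite{costa}. Other analytical studies concern a different three body term \cite{dai} or annealed disorder \cite{majumder}.

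Here we find the stationary states of the model of Ref.~\cite{fariello} without a closure. We first obtain the density of locked oscillators in closed form, Eq.~(\ref{rho}). To our knowledge this is new even for pair interactions. We then show that a symmetry of the equations fixes the second moment, Eq.~(\ref{M}). Together they give our main result, Eq.~(\ref{eos}), which recovers the shift of Ref.~\cite{fariello} as a limit and corrects its effective coupling. Finally, we prove that incoherent and synchronized motion coexist in the nonlinear dynamics, as was observed there numerically.

\section{The model and its motion in a constant field}

Each oscillator is a unit vector $\s\in\mathbb{R}^D$, $D\geq2$, that obeys \cite{fariello}
\begin{equation}
\frac{d\s}{dt}=\vec V(\s)\equiv\W\s+\vec h-(\vec h\cdot\s)\s ,
\label{motion}
\end{equation}
\begin{equation}
\vec h=\left[k_1+k_2(2\mathbf U-\mathbf 1)+k_3r^2\right]\vec r,\qquad
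\vec r=\langle\s\rangle,\qquad \mathbf U=\langle\s\s^T\rangle .
\label{field}
\end{equation}
The matrix $\W$ is anti-symmetric, with independent standard Gaussian entries above the diagonal. We write $G(\W)$ for its density, $\E$ for the average over $\W$, and $\langle\cdot\rangle$ for the average over the infinite population. We also set
\begin{equation}
n=D-1,\qquad \vec h=h\hat e,\qquad u=\hat e\cdot\s ,
\end{equation}
with $\hat e$ a unit vector. A state is axially symmetric if it is invariant under $(\W,\s)\to(\mathbf O\W\mathbf O^T,\mathbf O\s)$ for all orthogonal $\mathbf O$ that fix $\hat e$. In that case $\vec r=\langle u\rangle\hat e$ and $\mathbf U\hat e=\langle u^2\rangle\hat e$.

Equation~(\ref{motion}) generates M\"obius transformations \cite{tanaka,lipton}. Indeed, it follows by setting $\s=\vec x/x_0$ in the linear system
\begin{equation}
\frac{d}{dt}\begin{pmatrix}\vec x\\x_0\end{pmatrix}=\A\begin{pmatrix}\vec x\\x_0\end{pmatrix},
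\qquad \A(\W,\vec h)=\begin{pmatrix}\W&\vec h\\ \vec h^T&0\end{pmatrix},
\end{equation}
which preserves the Lorentz form $|\vec x|^2-x_0^2$.

Let $\vec h\neq0$ be constant. We recall how the oscillators split into two groups \cite{chandra,dai}. A fixed point with $\lambda=\vec h\cdot\s\neq0$ has the form $\s=(\lambda-\W)^{-1}\vec h$. It exists if and only if
\begin{equation}
\Phi(\lambda)\equiv\vec h^T(\lambda^2-\W^2)^{-1}\vec h=1 ,
\label{Phi}
\end{equation}
and $\Phi$ decreases strictly to zero on $\lambda>0$.

If $\Phi(0^+)>1$ the oscillator is \emph{locked}. There are two fixed points $\s_\pm$, and $(\s_\pm,1)$ are eigenvectors of $\A$ with eigenvalues $\pm\lambda$. On their Lorentz-orthogonal complement $\A$ generates a rotation. Therefore $\s_+$, which has $u>0$, attracts every point except the repeller $\s_-$. In odd dimensions $\W$ has a kernel, so $\Phi(0^+)=\infty$ and almost all oscillators are locked.

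In even dimensions $\Phi(0)=|\vec v|^2$, where $\vec v=-\W^{-1}\vec h$. The block of $\W$ orthogonal to $\hat e$ has odd size and hence a unit null vector $\hat c$. Then $\W\hat c=Z\hat e$, where $Z=-\hat c\cdot\W\hat e$ is a standard Gaussian. This gives $|\vec v|=h/|Z|$, so a fraction $\mathrm{erfc}(h/\sqrt2)$ of the oscillators has $|\vec v|<1$. These oscillators \emph{drift}. Since $\vec v\cdot\vec h=0$, they satisfy
\begin{equation}
\frac{d}{dt}\ln(1-\vec v\cdot\s)=-hu .
\label{drift}
\end{equation}
The logarithm is bounded, so $u$ has zero mean in every stationary distribution of drifting oscillators.

The mean of $u^2$ does not vanish, and we must specify these distributions. For a drifting oscillator $(\vec v,1)$ is a time-like vector annihilated by $\A$. A Lorentz transformation therefore turns $\A$ into a pure rotation in $D/2$ planes, with frequencies $\nu_1<\dots<\nu_{D/2}$. They are almost surely distinct, because they solve $\Phi(i\nu)=1$ and so interlace the frequencies of $\W$. In this rest frame the radii in the planes are conserved and label invariant tori.

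By a \emph{synchronized state} we mean a stationary state with $\vec h\neq0$ and no mass on the repellers. We call it \emph{covariant} if, in the rest frame, the drifting oscillators have uniform angles and a distribution of radii that depends only on the $\nu_j$. Any weakly continuous dependence is allowed. Such a rule assigns an invariant distribution $f_{\A}$ to almost every $\A$, in such a way that
\begin{equation}
f_{g\A g^{-1}}=\text{image of $f_{\A}$ under $g$}
\label{cov}
\end{equation}
for every Lorentz transformation $g$ that preserves the sign of $x_0$.

For odd $D$ and for $D=2$ there is nothing to choose, and every synchronized state is covariant. For even $D\geq4$ the covariant states form an infinite-dimensional family. It contains the stationary states of the generalized Ott-Antonsen ansatz \cite{tanaka,ansatz}, which are uniform in the rest frame. At $h=0$ it reduces to isotropic incoherent states of the kind studied in \cite{resetting}.

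\section{Exact solution on the sphere and in higher dimensions}

We start with the locked oscillators. Instead of solving Eq.~(\ref{Phi}) for each $\W$, we fix $\s$ and ask how likely it is to be a fixed point. The hemisphere $u>0$ contains one zero of $\vec V$ if the oscillator is locked and none otherwise. The density $\rho$ of locked oscillators per unit area is thus the mean density of zeros of $\vec V$.

This density is given by the Kac-Rice formula \cite[Theorem 6.2]{azais}, which has been used to count equilibria of other random flows on spheres \cite{fyodorov}. For a smooth Gaussian field whose value at $\s$ has a non-degenerate density $p_{\s}$, and whose zeros are almost surely non-degenerate, it reads
\begin{equation}
\rho(\s)=p_{\s}(0)\;\E\left[\,|\det\nabla\vec V(\s)|\;\middle|\;\vec V(\s)=0\right].
\end{equation}

Choose an orthonormal basis that contains $\s$. By rotation invariance, $\W\s$ is a standard Gaussian vector in the tangent space, independent of the $n\times n$ tangent block $\mathbf B$ of $\W$. The tangent part of $\vec h$ has squared length $h^2(1-u^2)$, so $p_{\s}(0)=(2\pi)^{-n/2}e^{-h^2(1-u^2)/2}$. The Jacobian at a zero is $\mathbf B-hu\mathbf 1$, and the conditioning does not affect it.

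Because $\mathbf B$ is anti-symmetric, $\det(\lambda-\mathbf B)\geq\lambda^n$ for $\lambda>0$. The zeros are therefore non-degenerate, and the absolute value can be dropped. In the expansion of the determinant only products of disjoint transpositions have non-zero mean, and each transposition contributes $-\E[B_{ab}B_{ba}]=1$. Hence
\begin{equation}
\E\det(\lambda-\mathbf B)=Q_n(\lambda)\equiv\sum_{0\leq j\leq n/2}\frac{n!}{2^j j!\,(n-2j)!}\,\lambda^{n-2j}
\end{equation}
and
\begin{equation}
\rho(\s)=(2\pi)^{-n/2}\,e^{-h^2(1-u^2)/2}\,Q_n(hu),\qquad u>0 .
\label{rho}
\end{equation}

By Eq.~(\ref{drift}), only locked oscillators contribute to $\langle u\rangle$. Integrating over the hemisphere with $s=\sqrt{1-u^2}$ we find
\begin{equation}
\langle u\rangle=R(h)\equiv\frac{2^{1-n/2}}{\Gamma(n/2)}\int_0^1 s^{n-1}e^{-h^2s^2/2}\,Q_n\!\left(h\sqrt{1-s^2}\right)ds .
\label{R}
\end{equation}
This function is increasing, since the root $u=\lambda/h$ of Eq.~(\ref{Phi}) increases with $h$.

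On the sphere, $D=3$, we have $Q_2=1+\lambda^2$, and the density of $u$ is the derivative of $u\,e^{-h^2(1-u^2)/2}$. Integration by parts gives
\begin{equation}
R(h)=1-\frac{1-e^{-h^2/2}}{h^2},\qquad
\langle u^2\rangle=1-2\int_0^1t^2e^{-h^2(1-t^2)/2}\,dt .
\label{three}
\end{equation}

In even dimensions $\langle u^2\rangle$ also involves averages over the tori. We avoid computing them by a change of variables, in the manner of a Ward identity. The argument applies to all $D$. Fix a covariant rule and define
\begin{equation}
\vec m(\A)=\int\s\,df_{\A},\qquad Y(h)=\E\int(1-u^2)\,df_{\A}.
\end{equation}
By rotation invariance $Y$ does not depend on $\hat e$. It is continuous for $h>0$ by dominated convergence. Averaging Eq.~(\ref{motion}) over the invariant distribution $f_{\A}$ gives
\begin{equation}
\E\,[\hat e\cdot\W\vec m]=-hY(h).
\label{stat}
\end{equation}

Now consider the boosts $g_\epsilon=\exp[\epsilon\A(0,\hat b)]$ along a unit vector $\hat b$. They act on $\s$ by M\"obius transformations and on $\A$ by conjugation. The derivatives at $\epsilon=0$ are
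\begin{equation}
\delta\s=\hat b-(\hat b\cdot\s)\s,\qquad
\delta\W=\hat b\vec h^T-\vec h\hat b^T,\qquad
\delta\vec h=-\W\hat b ,
\end{equation}
so that $\delta G=-(\hat b\cdot\W\vec h)G$. Since $\delta\W$ depends only on $\vec h$ and $\delta\vec h$ only on $\W$, conjugation preserves the volume $d\A=d\W\,d\vec h$.

Let $\phi(h)$ be smooth, with compact support in $(0,\infty)$. The integral
\begin{equation}
\int d\A\;\phi(h)\,G(\W)\;\hat b\cdot\vec m(\A)
\end{equation}
does not change if $\A$ is replaced by $g_\epsilon\A g_\epsilon^{-1}$ in the integrand. By Eq.~(\ref{cov}), $\vec m(g_\epsilon\A g_\epsilon^{-1})=\int g_\epsilon(\s)\,df_{\A}$, which has a bounded derivative in $\epsilon$. As $\phi G$ is smooth and rapidly decreasing, we may differentiate under the integral:
\begin{equation}
0=\int d\A\,G\left\{-\left[\phi'\,\hat e\cdot\W\hat b+\phi\,\hat b\cdot\W\vec h\right]\hat b\cdot\vec m
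+\phi\int\left[1-(\hat b\cdot\s)^2\right]df_{\A}\right\}.
\end{equation}
Summing over an orthonormal basis of vectors $\hat b$ we get
\begin{equation}
0=\int d\A\,G\left\{(h\phi-\phi')\,\hat e\cdot\W\vec m+n\phi\right\}.
\end{equation}
With Eq.~(\ref{stat}) and spherical coordinates for $\vec h$, this becomes
\begin{equation}
0=\int_0^\infty\left[n\phi-(h\phi-\phi')hY\right]h^n\,dh .
\end{equation}
Since $\phi$ is arbitrary, $(h^De^{h^2/2}Y)'=nh^ne^{h^2/2}$. The constant of integration vanishes because $Y$ is bounded as $h\to0$. Therefore
\begin{equation}
\langle u^2\rangle=M(h)\equiv1-(D-1)\int_0^1t^{D-1}e^{-h^2(1-t^2)/2}\,dt .
\label{M}
\end{equation}
For $D=3$ this agrees with the independent calculation in Eq.~(\ref{three}). For even $D$ it shows that the second moment is the same for all covariant rules.

Covariant states are axially symmetric, so Eq.~(\ref{field}) reduces to $h=[k_1+k_2(2M-1)+k_3R^2]R$. We conclude that \emph{a covariant synchronized state with field $h>0$ exists if and only if}
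\begin{equation}
k_1=\mathcal K(h)\equiv\frac{h}{R(h)}-k_2\,[2M(h)-1]-k_3R(h)^2 ,
\label{eos}
\end{equation}
\emph{and its order parameter is $r=R(h)$.} For odd $D$ and for $D=2$ this lists all synchronized states.

For even $D\geq4$, any other axially symmetric synchronized state differs from these only in its drifting oscillators. It still has $r=R(h)$, and it satisfies
\begin{equation}
|k_1-\mathcal K(h)|\leq2|k_2|\,\mathrm{erfc}(h/\sqrt2).
\end{equation}
Covariance thus matters little for large $h$. We show below that it cannot be dropped for small $h$.

\section{Phase diagram}

According to Eq.~(\ref{eos}), each of these states is also a state of the pairwise model with coupling
\begin{equation}
k_{\rm eff}=k_1+k_2(2M-1)+k_3r^2 .
\end{equation}
The estimate of Ref.~\cite{fariello} has $r^2$ in place of $2M-1$. In odd dimensions this is always too large, because $0\leq u\leq1$ implies $2M-1\leq2r-1<r^2$.

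The function $M$ increases strictly from $1/D$ to $1$. For $D\geq3$ the three body term therefore changes sign exactly once along the branch. At fixed $k_3$, the curves $r(k_1)$ for all values of $k_2$ cross at that point. On the sphere, Eq.~(\ref{three}) places it at $h\approx1.24$, $r\approx0.65$. For $k_2=4$, $k_3=0$ and $k_1=4/3$ the same formulas give an upper solution with $h\approx4.25$ and $r\approx0.94$. The simulations in \cite{fariello} show a jump to about $0.9$ at these couplings.

To find where the branch ends, let $k_0=k_2(D-2)/D$ and expand Eq.~(\ref{M}):
\begin{equation}
M=\frac1D+\frac{D-1}{D(D+2)}h^2+O(h^4).
\end{equation}
In odd dimensions $Q_n$ is even, and $R=R_0+O(h^2)$. Here $R_0=\Gamma(D/2)/[\sqrt\pi\,\Gamma((D+1)/2)]$ is the jump of the pairwise model \cite{chandra}. Then
\begin{equation}
\mathcal K(h)=k_0-k_3R_0^2+h/R_0+O(h^2).
\end{equation}
The branch ends at $k_1=k_0-k_3R_0^2$, which is $k_2/3-k_3/4$ on the sphere. Any $k_3>0$, however small, produces synchronized states to the left of the critical line $k_1=k_0$.

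In even dimensions $Q_n=n!!\,\lambda\,[1+(n-1)\lambda^2/6+\dots]$. The mean of $s^2$ with weight $s^{n-1}\sqrt{1-s^2}$ is $n/(n+3)$, so Eq.~(\ref{R}) gives
\begin{equation}
R=\frac{h}{K_D}\left[1-\frac{h^2}{2(D+2)}+O(h^4)\right],\qquad
K_D=\frac{\sqrt2\,\Gamma(D/2+1)}{\Gamma((D+1)/2)} .
\end{equation}
The constant $K_D$ is the pairwise threshold of Ref.~\cite{chandra}. (With unit variance $K_4\approx2.13$. Reference~\cite{fariello} quotes about $1.5$, which is close to $K_4/\sqrt2$. We have not traced the difference.) We obtain
\begin{equation}
\mathcal K(h)=K_D+k_0+\left[\frac{K_D}{2(D+2)}-\frac{2(D-1)}{D(D+2)}k_2-\frac{k_3}{K_D^2}\right]h^2+O(h^4).
\end{equation}
The branch starts from $r=0$ at exactly $K_D+k_0$. It is subcritical when
\begin{equation}
\frac{4(D-1)}{DK_D}\,k_2+\frac{2(D+2)}{K_D^3}\,k_3>1
\label{tri}
\end{equation}
and supercritical when the inequality is reversed. For $D=4$ the boundary crosses the axes at $k_2\approx0.71$ and $k_3\approx0.80$.

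Without covariance even the shift $k_0$ can fail. In $D=4$ the squared projections of $\hat e$ on the two invariant planes of $\W$ are $p$ and $1-p$, with $p$ uniform on $[0,1]$. Put each drifting oscillator on the invariant circle that tends, as $h\to0$, to the plane with the larger projection. Then $\langle u^2\rangle\to\E\max(p,1-p)/2=3/8$, and the branch starts at $K_4+k_2/4$. The opposite choice gives $K_4+3k_2/4$.

The lower limit for the existence of covariant synchronized states is $k_{\min}=\inf_{h>0}\mathcal K(h)$. When the infimum is attained, it is a saddle-node point of the branch. For large $h$, Laplace's method applied to Eqs.~(\ref{R}) and (\ref{M}) gives $R=1-n/(2h^2)+O(h^{-4})$ and $M=1-n/h^2+O(h^{-4})$. For $k_2,k_3\geq0$ it follows that
\begin{equation}
\mathcal K+k_2+k_3=\frac hR+2k_2(1-M)+k_3(1-R^2)=\left[h+\frac{H^3}{2h^2}\right]\left[1+O(h^{-2})\right],
\label{large}
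\end{equation}
where $H^3=2n(2k_2+k_3)$. For bounded $h$ the middle expression is at least of order $H^3$, because $1-R^2\geq1-M$. For large $H$ the minimum therefore lies near $h=H$, and
\begin{equation}
k_{\min}=-k_2-k_3+\frac32\left[2(D-1)(2k_2+k_3)\right]^{1/3}+O(1/H).
\label{kmin}
\end{equation}
Unlike the Lorentzian model on the circle, the phase diagram is not a function of $k_2+k_3$ alone.

Two further cases provide independent checks. First, let $D\to\infty$ with $h=y\sqrt D$. By the semicircle law and rotation invariance, $\Phi(\ell\sqrt D)\to y^2(\sqrt{\ell^2+4}-\ell)/(2\ell)$ in probability. Hence $u\to y/\sqrt{1+y^2}$, in agreement with the limit $y^2/(1+y^2)$ of Eq.~(\ref{M}). For couplings of order $\sqrt D$, Eq.~(\ref{eos}) becomes, to leading order,
\begin{equation}
k_1+k_2(2r^2-1)+k_3r^2=\sqrt{\frac{D}{1-r^2}} .
\end{equation}

Second, multiply each $\W$ by an independent random width $\Delta$. Then Eq.~(\ref{eos}) holds with $R$ and $M$ replaced by the averages of $R(h/\Delta)$ and $M(h/\Delta)$. If $1/\Delta$ is the modulus of a standard Gaussian, each entry of the matrix is Lorentzian. For $D=2$ the averages are
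\begin{equation}
R=\frac{h}{1+\sqrt{1+h^2}},\qquad M=1-\frac{1}{1+\sqrt{1+h^2}} .
\end{equation}
In this case $2M-1=R^2$, and we recover the result $k_1+(k_2+k_3)r^2=2/(1-r^2)$ of Ref.~\cite{skardal}.

\section{Bi-stability}

The existence of a stationary state does not imply that the dynamics stays near it. In this section we return to the time-dependent Eqs.~(\ref{motion}) and (\ref{field}).

For incoherent motion we adapt an entropy identity known on the circle \cite{benedetto}. Let $f(\s,\W,t)$ be the density of the oscillators with matrix $\W$, relative to the uniform distribution, and let $S=\langle\ln f\rangle\geq0$. The divergence of $\vec V$ on the sphere is $-n\vec h\cdot\s$. Thus $d\ln f/dt=n\vec h\cdot\s$ along trajectories, and $\dot S=n\vec h\cdot\vec r$.

By Pinsker's inequality, the mean of a function bounded by $1$ differs from its uniform value by at most $\sqrt{2S}$. We apply this to $\hat r\cdot\s$ and to $2(\hat r\cdot\s)^2-1$, with $\hat r=\vec r/r$, and obtain
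\begin{equation}
\dot S\leq nr^2\left[k_1-k_0+|k_2|\sqrt{2S}+2|k_3|S\right].
\end{equation}
If the bracket is negative at $t=0$, then $S$ never increases. It follows that $r\leq\sqrt{2S(0)}$ and $\int_0^\infty r^2dt<\infty$. Since $d\vec r/dt$ is bounded, $r\to0$. \emph{Incoherence is therefore nonlinearly stable for $k_1<k_0$, for all $D$ and $k_3$.}

In odd dimensions this bound is sharp. Linearizing with $f=1+e^{\zeta t}\vec q(\W)\cdot\s$ gives $(\zeta-\W)\vec q=n(k_1-k_0)\,\E\vec q/D$. A growing mode exists if
\begin{equation}
1=\frac{n(k_1-k_0)}{D^2}\,\E\,\mathrm{tr}\,(\zeta-\W)^{-1}
\end{equation}
has a root $\zeta>0$. For odd $D$ the trace lies between $1/\zeta$ and $D/\zeta$, so there is a root whenever $k_1>k_0$. For even $D$ the linear problem is that of the pairwise model \cite{resetting} with coupling $k_1-k_0$.

We now turn to synchronized motion, with $k_2,k_3\geq0$. Fix $D$ and $\gamma>1$, and define $L$ by
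\begin{equation}
k_1+k_2+k_3=\tfrac32\gamma L .
\end{equation}
We will show that there are positive constants $d_0$, $c$ and $L_0$, depending only on $D$ and $\gamma$, with the following property. \emph{If $L\geq\max(H,L_0)$ and all oscillators start within distance $d_0/L$ of a unit vector $\hat e$, then}
\begin{equation}
1-r(t)^2\leq n/L^2\qquad\text{for all }t\geq0 .
\label{trap}
\end{equation}
\emph{If the initial state is also axially symmetric, then}
\begin{equation}
\limsup_{t\to\infty}|r(t)-R(h_*)|\leq e^{-cL^2},
\label{conv}
\end{equation}
\emph{where $h_*$ is the largest root of Eq.~(\ref{eos}).} Both statements cover the aligned initial condition used in \cite{fariello}.

We need two preliminary relations. With $\vec\xi=\s-\vec r$ we have $2\vec r\cdot\vec\xi=1-r^2-|\vec\xi|^2$. This turns Eq.~(\ref{field}) into
\begin{equation}
\vec h=a\,\vec r-k_2\langle|\vec\xi|^2\vec\xi\,\rangle,\qquad
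a=\tfrac32\gamma L-\frac{H^3}{2n}(1-r^2).
\label{split}
\end{equation}
The second is a distance estimate of the type used for Lohe oscillators \cite{choi}. For unit vectors,
\begin{equation}
(\s-\s')\cdot[\vec V(\s)-\vec V(\s')]=-\tfrac12\vec h\cdot(\s+\s')\,|\s-\s'|^2 .
\end{equation}
Hence, if $\s'$ moves with another velocity field $\vec V'$,
\begin{equation}
\frac{d}{dt}|\s-\s'|\leq|\vec V(\s')-\vec V'(\s')|-\tfrac12\vec h\cdot(\s+\s')\,|\s-\s'| .
\label{pair}
\end{equation}

Choose $\beta\in(1,\gamma)$, then $\eta>0$ with $\gamma(1-2\eta^2)>\beta$, and $0<d_0<\sqrt n\,(1-1/\beta)$. Call an oscillator slow if $\|\W\|\leq\eta L$. The others form a fraction $O(e^{-c_1L^2})$, for some $c_1>0$. Let $\vec\tau(t)$ be a test oscillator with $\W=0$ and $\vec\tau(0)=\hat e$, and put $d=|\s-\vec\tau|$. Suppose that, up to some time $T$,
\begin{equation}
a\geq\gamma L,\qquad|\vec h-a\vec\tau|\leq\sqrt L .
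\label{boot}
\end{equation}
For large $L$ and $d\leq2\eta$ we then have $\frac12\vec h\cdot(\s+\vec\tau)\geq\gamma L(1-\eta^2)-\sqrt L\geq\beta L$. Equation~(\ref{pair}) gives
\begin{equation}
d(t)\leq\frac{d_0}{L}e^{-\beta Lt}+\int_0^te^{-\beta L(t-t')}\,|\W\vec\tau(t')|\,dt' .
\label{dist}
\end{equation}
For slow oscillators the right side stays below $2\eta$, so this bound holds up to time $T$.

The path $\vec\tau$ does not depend on $\W$, so $|\W\vec\tau|$ is the length of a standard Gaussian vector in $n$ dimensions. Minkowski's inequality gives
\begin{equation}
\langle d^2\rangle^{1/2}\leq\frac{d_0+\sqrt n/\beta+o(1)}{L}<\frac{\sqrt n}{L},\qquad
\langle d^3\rangle=O(L^{-3}).
\end{equation}
Now $1-r^2=\langle|\vec\xi|^2\rangle\leq\langle d^2\rangle$, $|\vec r-\vec\tau|\leq\langle d\rangle$ and $\langle|\vec\xi|^3\rangle\leq8\langle d^3\rangle$. Since $H\leq L$, Eq.~(\ref{split}) yields $a\geq(3\gamma-1)L/2>\gamma L$ and $|\vec h-a\vec\tau|=O(1)$, uniformly in $T$. Both inequalities in (\ref{boot}) are thus strict at time $T$, and for the same reason at $t=0$. By continuity they hold for all times, which proves Eq.~(\ref{trap}).

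Axial symmetry is preserved by the dynamics. In that case $\vec\tau=\hat e$ and $\vec h=h(t)\hat e$, with $h(t)\geq\gamma L-\sqrt L$. By Eq.~(\ref{large}), $\mathcal K(\gamma L)<k_1$ for large $L$, so $h_*>\gamma L$.

Put $\chi=|\W\hat e|$. A slow oscillator is locked in the field $h_*\hat e$: this is automatic for odd $D$, and for even $D$ it follows from $|Z|\leq\chi<h_*$. Let $\s_*$ be its attracting point and $u_*=\hat e\cdot\s_*$. Equation~(\ref{dist}) also holds in this constant field. Therefore both $d_*=|\s_*-\hat e|$ and $\limsup d$ are at most $\chi/(\beta L)$. Since $u,u_*\geq1-2\eta^2$, Eq.~(\ref{pair}) gives
\begin{equation}
\frac{d}{dt}|\s-\s_*|\leq|h-h_*|\,d_*-\beta L\,|\s-\s_*| .
\end{equation}

Let $\varepsilon=\limsup|h(t)-h_*|$, which is finite. Then $\limsup|\s-\s_*|\leq\varepsilon\chi/(\beta L)^2$. From $|u-u_*|=\frac12|d^2-d_*^2|$ we get $\limsup|u-u_*|\leq\varepsilon\chi^2/(\beta L)^3$. Averaging, with Fatou's lemma and $\E\chi^2=n$, we obtain
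\begin{equation}
\limsup|r-R_*|\leq\Lambda,\quad
\limsup|\langle u^2\rangle-M_*|\leq2\Lambda,\quad
\Lambda=\frac{n\varepsilon}{(\beta L)^3}+O(e^{-c_1L^2}),
\end{equation}
where $R_*=R(h_*)$ and $M_*=M(h_*)$. Equations~(\ref{field}) and (\ref{eos}) give
\begin{equation}
h-h_*=\frac{h_*}{R_*}(r-R_*)+r\left[2k_2(\langle u^2\rangle-M_*)+k_3(r^2-R_*^2)\right].
\end{equation}
Here $h_*/R_*\leq\frac32\gamma L$ and $4k_2+2k_3\leq L^3/n$. Hence
\begin{equation}
\varepsilon\leq\left[\beta^{-3}+O(L^{-2})\right]\varepsilon+O(L^3e^{-c_1L^2}).
\end{equation}
Since $\beta>1$, both $\varepsilon$ and $\Lambda$ are exponentially small, which proves Eq.~(\ref{conv}).

We conclude that, for any $\gamma>1$ and $H\geq L_0$, nearly uniform populations stay incoherent and nearly aligned populations stay synchronized throughout the interval
\begin{equation}
-k_2-k_3+\tfrac32\gamma H\;\leq\;k_1\;<\;k_2\,\frac{D-2}{D}.
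\end{equation}
As $\gamma\to1$ the lower end matches the saddle-node line of Eq.~(\ref{kmin}). In odd dimensions the upper end is exactly where incoherence loses stability.

\section{Conclusions}

We have computed the synchronized branch of the multidimensional Kuramoto model with three and four body interactions. Counting fixed points gives the density of locked oscillators, and M\"obius symmetry gives the second moment. The three body term contributes $k_2(2M-1)$ to the effective coupling. This single expression contains both the shift of the critical point and the later enhancement of synchronization found in \cite{fariello}. It also determines the end point of the branch, the threshold for subcritical transitions and the saddle-node line. In even dimensions $D\geq4$ these results require covariance, and for $D=4$ we gave non-covariant states with a different shift.

Our dynamical results on synchronized motion are limited to strong coupling. We have not determined which parts of the branch are stable at moderate coupling, nor classified time-dependent states or states with $\vec h=0$ and $r\neq0$. For even $D\geq4$, it also remains open which distribution over the tori the dynamics selects near the transition.

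\end{document}
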